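\documentclass{article}
\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title{On the constant in Sidon's theorem for lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical theorem of Sidon (1927) states that if the frequencies of a bounded function satisfy $n_{k+1}/n_k\ge 1+\ve$, then the sum of the absolute values of its Fourier coefficients is at most $K(\ve)$ times its supremum norm. For $\ve\to 0$ the usual proof gives $K(\ve)\ll \ve^{-1}\log (1/\ve)$, while the Rudin--Shapiro polynomials show that $K(\ve)\gg \ve^{-1/2}$. We prove that neither bound is sharp: the exact order of $K(\ve)$ is $(\ve^{-1}\log(1/\ve))^{1/2}$. We also determine the order of the constant for finite unions of lacunary sequences, give a sharp form of Sidon's theorem under the Erd\H{o}s gap condition, and find how large the gaps of a polynomial of Rudin--Shapiro type can be.
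\end{abstract}

\section{Introduction}

Let $(n_k)_{k\ge 1}$ be a sequence of positive integers with Hadamard gaps,
\begin{equation}\label{had}
n_{k+1}/n_k\ge 1+\ve \qquad (k=1,2,\ldots),
\end{equation}
and let $f$ be a bounded, measurable, real function of period $1$ with Fourier series
\begin{equation}\label{ser}
f(x)\sim\sum_{k\ge 1} a_k\cos 2\pi (n_kx+\theta_k).
\end{equation}
Using the products introduced by F.~Riesz \cite{ri}, Sidon \cite{si27} proved that this series converges absolutely, and that
\begin{equation}\label{sid}
\sum_{k\ge 1}|a_k|\le K\,\|f\|_\infty
\end{equation}
with $K$ depending only on $\ve$. The theorem was extended to finite unions of lacunary sequences (Sidon \cite{si43}, Stechkin \cite{st}), and it has a local form, in which the supremum is taken over a short interval (see Kahane, Weiss and Weiss \cite{kww}). For other work on inequalities of this type see Belov \cite{be} and the survey of Radomskii \cite{ra}.

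Let $K(\ve)$ denote the smallest constant for which (\ref{sid}) holds for all sequences satisfying (\ref{had}). For large gaps precise information is available: Neuwirth \cite{ne} showed that for power series with $n_{k+1}/n_k\ge q$ the corresponding constant exceeds $1$ by a quantity of order $q^{-2}$ as $q\to\infty$. For small gaps, Bakas \cite{ba} recently determined the optimal exponent of $\ve$ in the Littlewood--Paley inequality. In the case of Sidon's theorem, as far as we know, not even the exponent has been determined. Put
$$
\Phi(\ve)=\frac1\ve\log\frac2\ve, \qquad 0<\ve\le 1 .
$$
The classical proof (see Zygmund \cite[Chapter VI]{zy}) splits $(n_k)_{k\ge 1}$ into about $\Phi(\ve)$ subsequences and forms a Riesz product for each of them. In the other direction, the positive integers up to $1/\ve$ satisfy (\ref{had}), and the Rudin--Shapiro polynomials \cite{ru} can be used. This gives
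\begin{equation}\label{old}
\ve^{-1/2}\ll K(\ve)\ll \Phi(\ve).
\end{equation}
There is a simple obstacle to closing this gap. Riesz products are nonnegative, and the classical argument yields (\ref{sid}) with the essential supremum of $f$ in place of $\|f\|_\infty$. But the polynomial
\begin{equation}\label{fej}
f(x)=-2\sum_{k=1}^{M-1}\Big(1-\frac kM\Big)\cos 2\pi kx
\end{equation}
satisfies (\ref{had}) with $\ve=1/M$, and it has $f\le 1$ and $\sum|a_k|=M-1$. Thus an argument which proves the one-sided inequality cannot give a constant of smaller order than $1/\ve$.

In this paper we show that $K(\ve)$ has the exact order $\Phi(\ve)^{1/2}$. So the classical constant can be replaced by its square root, and the remaining logarithm cannot be removed. The results for Hadamard gaps are stated in Section 2, and those for weaker gap conditions in Section 3. Section 4 contains the proofs. Throughout, $e(x)=e^{2\pi ix}$ and $0<\ve\le 1$, sequences may be finite or infinite, and the constants implied by $\ll$ and $\gg$ are absolute unless we say otherwise.

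\section{Hadamard gaps}

Our main result is the following form of Sidon's theorem.

\begin{thm}\label{main}
Assume that $(n_k)_{k\ge 1}$ satisfies (\ref{had}), and let $f$ be a bounded function with Fourier series (\ref{ser}). Then
$$
\sum_{k\ge 1}|a_k|\le 110\,\Big(\frac1\ve\log\frac2\ve\Big)^{1/2}\,\|f\|_\infty .
$$
\end{thm}

For complex-valued functions, in particular for power series, one applies the theorem to the real and imaginary parts, which doubles the constant. We have not tried to optimize the number $110$. The dependence on $\ve$, however, cannot be improved, as the next theorem shows.

\begin{thm}\label{flat}
For every $0<\ve\le 1$ and $N\ge 1$ there exist positive integers $n_1,\ldots,n_N$ with $n_{k+1}/n_k>1+\ve$ and real numbers $\theta_1,\ldots,\theta_N$ such that
\begin{equation}\label{flatb}
\max_x\Big|\sum_{k=1}^N e(n_kx+\theta_k)\Big|\ll \sqrt N+\frac{N}{\sqrt{\Phi(\ve)}} .
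\end{equation}
\end{thm}

Choosing $N=\lceil\Phi(\ve)\rceil$ and taking real parts, we obtain from the two theorems
$$
\Big(\frac1\ve\log\frac2\ve\Big)^{1/2}\ll K(\ve)\ll \Big(\frac1\ve\log\frac2\ve\Big)^{1/2},
$$
in place of (\ref{old}). By Parseval's identity and Theorem \ref{main}, the bound (\ref{flatb}) has the right order for every pair $N,\ve$. In particular, we can decide when a polynomial with $N\ge 2$ unimodular coefficients and gaps (\ref{had}) can be uniformly $O(\sqrt N)$, as the Rudin--Shapiro polynomials are. This is possible if and only if $N=O(\Phi(\ve))$, that is, if and only if
$$
\ve=O\Big(\frac{\log N}{N}\Big).
$$

A constant of the same order works in the local form of Sidon's theorem, and the frequencies need not be integers.

\begin{thm}\label{loc}
Let $\lambda_1,\ldots,\lambda_N$ be positive real numbers with $\lambda_{k+1}/\lambda_k\ge 1+\ve$, and let $I$ be a closed interval of length $5/(\ve\lambda_1)$. Then for all real $a_k,\theta_k$
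$$
\sum_{k=1}^N|a_k|\ll \sqrt{\Phi(\ve)}\ \max_{x\in I}\Big|\sum_{k=1}^Na_k\cos 2\pi(\lambda_kx+\theta_k)\Big| .
$$
\end{thm}

The length of $I$ is also of the right order. Indeed, the real part of $e(Mx)(1-e(x))^M$ satisfies the gap condition with $\ve=1/(2M)$ and $\lambda_1=M$. It is bounded by $1$ on $[-1/6,1/6]$, although $\sum|a_k|=2^M$. Hence the number $5$ cannot be replaced by $1/6$.

\section{Weaker gap conditions}

We turn to finite unions of lacunary sequences. Given $\ve$ and an integer $r\ge1$, we say that an increasing sequence of positive integers satisfies

\medskip
{\bf Condition ${\mathbf H}_r$}, if every interval $[y,(1+\ve)y)$, $y>0$, contains at most $r$ of its terms.

\medskip\noindent
This means that $n_{k+r}/n_k\ge 1+\ve$ for all $k$ or, equivalently, that the sequence is the union of at most $r$ sequences satisfying (\ref{had}).

\begin{thm}\label{union}
Assume that $(n_k)_{k\ge 1}$ satisfies condition ${\mathbf H}_r$, and let $f$ be a bounded function with Fourier series (\ref{ser}). Then
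$$
\sum_{k\ge 1}|a_k|\le 110\,r\sqrt{\Phi(\ve)}\,\|f\|_\infty .
$$
\end{thm}

This bound is sharp in both parameters simultaneously:

\begin{thm}\label{unionbp}
For all $r\ge 1$ and $0<\ve\le 1$ there is a nonzero polynomial $f$ of the form (\ref{ser}) whose frequencies satisfy condition ${\mathbf H}_r$ and for which
$$
\sum_{k\ge 1}|a_k|\gg r\sqrt{\Phi(\ve)}\,\|f\|_\infty .
$$
\end{thm}

Thus the size of the constant is not decided by the density of the frequencies. For sequences with at most $M$ terms in every interval $[y,2y)$ it can be of order $M$. If the terms are kept apart as in (\ref{had}), with $\ve=1/M$, the largest possible order is $\sqrt{M\log 2M}$.

Next we consider the gap condition
\begin{equation}\label{erd}
n_{k+1}/n_k\ge 1+ck^{-\alpha}\qquad (k=1,2,\ldots),
\end{equation}
where $c>0$ and $0<\alpha<1$. For $\alpha<1/2$ this is the condition under which Erd\H{o}s \cite{er} proved the central limit theorem for $\cos 2\pi n_kx$. Under (\ref{erd}) the Fourier series of a bounded function need not converge absolutely, and the question is how fast $\sum_{k\le N}|a_k|$ can grow. The upper bound in (\ref{old}) leads to $O(N^\alpha\log N)$, which for $\alpha\ge 1/2$ is weaker than the bound $O(\sqrt N)$ coming from Parseval's identity. The following two theorems answer the question for all $\alpha<1$.

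\begin{thm}\label{sub}
Assume that $(n_k)_{k\ge 1}$ satisfies (\ref{erd}), and let $f$ be a bounded function with Fourier series (\ref{ser}). Then
$$
\sum_{k=1}^N|a_k|\le C\,N^{\alpha/2}(\log N)^{1/2}\,\|f\|_\infty \qquad (N\ge 2),
$$
where $C$ depends only on $c$ and $\alpha$.
\end{thm}

\begin{thm}\label{subbp}
Let $c>0$, $0<\alpha<1$, and let $\psi$ be a positive function with $\psi(N)=o(N^{\alpha/2}(\log N)^{1/2})$. Then there are a sequence $(n_k)_{k\ge 1}$ satisfying (\ref{erd}) and a continuous function with Fourier series (\ref{ser}) such that
$$
\limsup_{N\to\infty}\frac1{\psi(N)}\sum_{k=1}^N|a_k|=\infty .
$$
\end{thm}

As an example, let $n_k=[\exp (k^\gamma)]$ with $0<\gamma<1$. From some index $k_0$ on, this sequence satisfies (\ref{erd}) with $\alpha=1-\gamma$. By a theorem of Salem and Zygmund \cite{sz}, the supremum norm of $\sum_{k_0\le k\le N}\pm\cos 2\pi n_kx$ is $O(N^{(1+\gamma)/2})$ for most choices of the signs. Theorem \ref{sub} shows that no choice of signs improves on this by more than a factor of order $(\log N)^{1/2}$.

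\section{Proofs}

Theorem \ref{main} is the case $r=1$ of Theorem \ref{union}. We begin by deducing Theorems \ref{unionbp}--\ref{subbp} from Theorems \ref{main} and \ref{flat}. Recall that the Fej\'er means
\begin{equation}\label{mean}
\sum_{n_k<m}\Big(1-\frac{n_k}{m}\Big)a_k\cos 2\pi(n_kx+\theta_k)
\end{equation}
of the series (\ref{ser}) are bounded in absolute value by $\|f\|_\infty$.

\medskip\noindent
\emph{Proof of Theorem \ref{unionbp}.} Let $p$ be the polynomial of Theorem \ref{flat} with $N=\lceil\Phi(\ve)\rceil$, so that $\|p\|_\infty\ll\sqrt N$. Put $\rho=\lceil r/2\rceil$ and
$$
h(x)=\frac1{\rho^2}\Big|\sum_{s=0}^{\rho-1}e(sx)\Big|^2=\sum_{|s|<\rho}\frac{\rho-|s|}{\rho^2}\,e(sx).
$$
The coefficients of $h$ have sum $1$, and $\sum_{j=1}^\rho h(x+j/\rho)=1$ for all $x$. For a large integer $X$ let
$$
F(x)=\sum_{j=1}^{\rho}h(x+j/\rho)\,p(X^jx).
$$
Since $h\ge 0$, we have $\|F\|_\infty\le\|p\|_\infty\ll\sqrt N$. If $X$ is large enough, the frequencies $X^jn_k+s$ of $F$ are positive and distinct, and for each fixed $s$ they satisfy (\ref{had}), because the gap inequalities in Theorem \ref{flat} are strict. There are $2\rho-1\le r$ values of $s$, so condition ${\mathbf H}_r$ holds. The absolute values of the coefficients of $F$ have sum $\rho N$, and thus $f=\operatorname{Re}F$ has the required property. \quad $\square$

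\medskip\noindent
\emph{Proof of Theorem \ref{sub}.} By Parseval's identity we may assume that $N$ is large in terms of $c$ and $\alpha$. Then $\ve=c(2N)^{-\alpha}$ satisfies $\ve\le 1$ and $(1+\ve)^N\ge 2$. The numbers $n_1,\ldots,n_{2N}$ satisfy (\ref{had}), and hence $n_{2N}\ge 2n_N$. Therefore the polynomial (\ref{mean}) with $m=2n_N$ contains only terms with $k<2N$, and for $k\le N$ its weights $1-n_k/m$ are at least $1/2$. Theorem \ref{main} gives $\sum_{k\le N}|a_k|\le 220\sqrt{\Phi(\ve)}\,\|f\|_\infty$, which proves the claim. \quad $\square$

\medskip\noindent
\emph{Proof of Theorem \ref{subbp}.} Choose positive integers $k_1,k_2,\ldots$ with $k_{j+1}>2k_j$, growing so fast that $\ve_j=ck_j^{-\alpha}$ and $m_j=\lceil\Phi(\ve_j)\rceil$ satisfy
$$
\ve_j\le 1,\qquad m_j\le k_j,\qquad \sqrt{m_j}\ge j^3\psi(2k_j).
$$
Let $p_j$ be the real part of the polynomial given by Theorem \ref{flat} for $\ve=\ve_j$, $N=m_j$. Then $\|p_j\|_\infty\ll\sqrt{m_j}$. We define $(n_k)_{k\ge 1}$ recursively, starting with $n_1=1$. For $k_j<k\le k_j+m_j$ we take the frequencies of $p_j(X_jx)$, where $X_j$ is an integer with $X_j\ge(1+c)n_{k_j}$. For all other $k$ we take any integer $n_k\ge(1+c)n_{k-1}$. Then (\ref{erd}) holds. The series
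$$
f(x)=\sum_{j\ge 1}j^{-2}m_j^{-1/2}p_j(X_jx)
$$
converges uniformly, and the Fourier coefficients of its sum satisfy $\sum_{k\le 2k_j}|a_k|\ge j^{-2}\sqrt{m_j}\ge j\psi(2k_j)$. \quad $\square$

\medskip
We are left with the upper bounds in Theorems \ref{union} and \ref{loc}, and with the construction in Theorem \ref{flat}.

\subsection{Proof of Theorems \ref{union} and \ref{loc}.}

Both theorems follow from an interpolation lemma. We write $\hat g(m)=\int_0^1g(x)e(-mx)\,dx$, $\|g\|_1=\int_0^1|g(x)|\,dx$, and $\pm A=A\cup(-A)$.

\begin{lmm}\label{interp}
Let $\Lambda$ be a finite set of positive integers satisfying condition ${\mathbf H}_r$, and let $0<\delta\le 1$. Let $(\omega_m)_{m\in\Z}$ be complex numbers with $|\omega_m|\le 1$ and $\omega_{-m}=\overline{\omega_m}$, vanishing outside $\pm\Lambda$. Then there is a real trigonometric polynomial $g$ such that
$$
|\hat g(m)-\omega_m|\le\delta\quad (m\in\Z),\qquad \|g\|_1\le 40\,r\sqrt{\Phi(\ve)/\delta}.
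$$
\end{lmm}

The idea is as follows. We arrange the frequencies in well separated blocks, and in each block we cut off the Riesz product after its quadratic terms. The result is essentially a square. It therefore stays nonnegative when the coefficients are small in the $\ell^2$ sense, and this is where the square root comes from. The product of these factors over all blocks may have large unwanted Fourier coefficients, as (\ref{fej}) leads one to expect. We show that they disappear when only the terms of odd degree in $\omega$ are kept.

The single ingredients are familiar. Products of squares occur as generalized Riesz products, for instance in Bourgain \cite{bo}, and signed combinations of Riesz products were used by M\'ela \cite{me} to suppress terms of higher degree. Products over separated blocks, in which the squares of the block sums are estimated by counting solutions of two-term Diophantine equations, are used in proofs of the central limit theorem; see Aistleitner, Berkes and Tichy \cite[Section 4.1]{abt}.

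\medskip\noindent
{\bf Proof.} Put
$$
q=1+\ve,\qquad T=\Big\lceil\frac{\log(6/\ve)}{2\log q}\Big\rceil,\qquad Q=q^{2T},\qquad \kappa=\frac{\delta}{24},\qquad \beta=\frac1r\sqrt{\frac\kappa T}.
$$
Then $Q\ge 6/\ve$. From $\log q\ge\ve\log 2$, $\log(6/\ve)\le 3\log(2/\ve)$ and $\Phi(\ve)\ge\log 2$ we get
\begin{equation}\label{T}
T\le 1+\frac{3\Phi(\ve)}{2\log 2}\le 4\Phi(\ve).
\end{equation}
For integers $t\ge 0$ let
$$
C_t=\Lambda\cap[q^t,q^{t+1}),\qquad v_t(x)=\beta\sum_{n\in\pm C_t}\omega_ne(nx).
$$
The set $C_t$ has at most $r$ elements, so $v_t$ is a real function with $v_t^2\le 4r^2\beta^2=4\kappa/T$.

Fix $\tau\in\{0,1,2T,2T+1\}$ and define the blocks
$$
\Delta_j=\{\tau+4jT+2u:\ 0\le u<T\},\qquad j\ge 0 .
$$
Every integer $t\ge 0$ lies in $\Delta_j$ for exactly one pair $(\tau,j)$. Let
$$
U_j=\sum_{t\in\Delta_j}v_t,\qquad V_j=\sum_{\substack{t,t'\in\Delta_j\\ t<t'}}v_tv_{t'} .
$$
Since $\sum_{t\in\Delta_j}v_t^2\le 4\kappa<1$, we have
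\begin{equation}\label{pos}
1\pm U_j+V_j=\frac12(1\pm U_j)^2+\frac12\Big(1-\sum_{t\in\Delta_j}v_t^2\Big)\ge 0 .
\end{equation}
Put $P_0^\pm=1$ and
$$
P_j^\pm=\prod_{l=0}^{j-1}(1\pm U_l+V_l),\qquad E_j=\frac{P_j^++P_j^-}2,\qquad G_j=\frac{P_j^+-P_j^-}2 .
$$
Then $E_0=1$, $G_0=0$, and
\begin{equation}\label{rec}
E_{j+1}=E_j+E_jV_j+G_jU_j,\qquad G_{j+1}=G_j+G_jV_j+E_jU_j .
\end{equation}

We first locate the frequencies of these polynomials. Let $y_j=q^{\tau+4jT}$, so that $y_{j+1}=Q^2y_j$. For $t\in\Delta_j$ we have $C_t\subset[y_j,Qy_j)$. Hence $E_j$, $G_j$ and $U_0,\ldots,U_{j-1}$ have degree at most
$$
d_j:=2Q\sum_{l<j}y_l\le\frac{2Qy_j}{Q^2-1}<\frac{3y_j}{Q}\le\frac{\ve y_j}2 .
$$
If $t<t'$ belong to $\Delta_j$, then $t'\ge t+2$, and so any element of $C_{t'}$ exceeds any element of $C_t$ by more than $q^{t+2}-q^{t+1}\ge\ve y_j$. It follows that
\begin{equation}\label{sep}
\text{the sets $\{0\}$, $C_t$, $-C_t$ $(t\in\Delta_j)$ have mutual distances greater than $2d_j$.}
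\end{equation}
Now
\begin{equation}\label{V}
V_j(x)=\frac{\beta^2}2\sum\omega_n\omega_{n'}\,e((n+n')x),
\end{equation}
where the sum runs over the ordered pairs $n\in\pm C_t$, $n'\in\pm C_{t'}$ with $t,t'\in\Delta_j$, $t\ne t'$. By (\ref{sep}), all frequencies of $U_j$ and $V_j$ exceed $2d_j$ in absolute value. Thus the four products in (\ref{rec}) have no frequencies in $[-d_j,d_j]$, and
\begin{equation}\label{keep}
\hat E_{j+1}(m)=\hat E_j(m),\qquad \hat G_{j+1}(m)=\hat G_j(m)\qquad\text{for } |m|\le d_j .
\end{equation}
In particular $\hat E_j(0)=1$ for all $j$. By (\ref{pos}) we have $|G_j|\le E_j$, and hence
\begin{equation}\label{L1}
\|G_j\|_1\le 1 .
\end{equation}

Next we count. Let $m$ be any integer. By (\ref{sep}), an interval of length $2d_j$ contains at most $r$ elements of $\bigcup_{t\in\Delta_j}\pm C_t$. In (\ref{V}) there are at most $2rT$ choices for $n$. For each of them the equation $n+n'=m$ has at most one solution $n'$, and the inequality $|n+n'-m|\le d_j$ has at most $r$ solutions. Since $\beta^2r^2T=\kappa$, we obtain
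\begin{equation}\label{count}
\sum_{|\nu-m|\le d_j}|\hat U_j(\nu)|\le r\beta,\qquad
\sum_{|\nu-m|\le d_j}|\hat V_j(\nu)|\le\kappa,\qquad
|\hat V_j(m)|\le\frac\kappa r .
\end{equation}

We claim that for every $j\ge 0$
\begin{align}
|\hat E_j(m)|&\le 4\kappa/r &&(m\ne 0),\label{ind1}\\
\Big|\hat G_j(m)-\sum_{l<j}\hat U_l(m)\Big|&\le 6\kappa\beta &&(m\in\Z).\label{ind2}
\end{align}
This is clear for $j=0$. Suppose that it holds for some $j$. The polynomials $U_l$ have no frequencies in common, so (\ref{ind2}) implies
\begin{equation}\label{small}
|\hat G_j(m)|\le\beta+6\kappa\beta\le 2\beta\qquad(m\in\Z).
\end{equation}
For $|m|\le d_j$ we have $\hat U_j(m)=0$, and both estimates pass from $j$ to $j+1$ by (\ref{keep}). Let now $|m|>d_j$. Then $\hat E_j(m)=\hat G_j(m)=0$, and $\hat U_l(m)=0$ for $l<j$. We compute the $m$-th coefficients in (\ref{rec}) as convolutions and separate the contribution of $\hat E_j(0)=1$. Using (\ref{count}), (\ref{ind1}) and (\ref{small}), we get
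\begin{align*}
|\hat G_{j+1}(m)-\hat U_j(m)|
&\le 2\beta\sum_{|\nu-m|\le d_j}|\hat V_j(\nu)|+\frac{4\kappa}r\sum_{|\nu-m|\le d_j}|\hat U_j(\nu)|\\
&\le 2\kappa\beta+4\kappa\beta
\end{align*}
and
\begin{align*}
|\hat E_{j+1}(m)|
&\le|\hat V_j(m)|+\frac{4\kappa}r\sum_{|\nu-m|\le d_j}|\hat V_j(\nu)|+2\beta\sum_{|\nu-m|\le d_j}|\hat U_j(\nu)|\\
&\le\frac\kappa r\Big(1+4\kappa+\frac2T\Big)\le\frac{4\kappa}r .
\end{align*}
This completes the induction.

Since $\Lambda$ is finite, $G_j$ does not depend on $j$ for large $j$. Denote this polynomial by $G^{(\tau)}$, and put $g=\beta^{-1}\sum_\tau G^{(\tau)}$, the sum being over the four values of $\tau$. The polynomials $U_j$ belonging to all pairs $(\tau,j)$ add up to $\beta\sum_m\omega_me(mx)$. Hence (\ref{ind2}) gives $|\hat g(m)-\omega_m|\le 24\kappa=\delta$ for all $m$. Finally, by (\ref{L1}) and (\ref{T}),
$$
\|g\|_1\le\frac4\beta=4r\sqrt{24T/\delta}\le 40\,r\sqrt{\Phi(\ve)/\delta}. \qquad\square
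$$

\medskip\noindent
\emph{Proof of Theorem \ref{union}.} It suffices to treat polynomials, since we can then apply the result to (\ref{mean}) and let $m\to\infty$. Let $\Lambda$ be the set of positive frequencies of $f$. Put $\omega_m=\hat f(m)/|\hat f(m)|$ if $\hat f(m)\ne 0$, and $\omega_m=0$ otherwise. Let $g$ be given by Lemma \ref{interp} with $\delta=1/4$. Then
$$
\int_0^1f(x)g(x)\,dx=\sum_{m}\hat f(m)\overline{\hat g(m)}\ge\frac34\sum_m|\hat f(m)|=\frac34\sum_k|a_k| .
$$
The integral is at most $80\,r\sqrt{\Phi(\ve)}\,\|f\|_\infty$, and $320/3<110$. \quad $\square$

\medskip\noindent
\emph{Proof of Theorem \ref{loc}.} After an affine change of the variable and a change of the phases we may assume that $I=[-1/2,1/2]$, $\lambda_1=5/\ve$ and $a_k\ge 0$. Denote the cosine sum by $f$. Let $n_k$ be an integer with $|n_k-\lambda_k|\le 1/2$. Then $n_1\ge 5$ and
$$
n_{k+1}-n_k\ge\ve\lambda_k-1\ge\max(4,\ \ve n_k/2).
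$$
We apply Lemma \ref{interp} to $\Lambda=\{n_1,\ldots,n_N\}$ with $\ve/2$ in place of $\ve$, and with $r=1$, $\delta=1/16$, $\omega_{n_k}=e(\theta_k)$. As $\Phi(\ve/2)\le 4\Phi(\ve)$, the resulting polynomial satisfies $\|g\|_1\ll\sqrt{\Phi(\ve)}$.

Let $w(x)=2\max(0,1-2|x|)$. This function is supported in $I$, and its Fourier transform is
$$
W(\xi)=\Big(\frac{\sin(\pi\xi/2)}{\pi\xi/2}\Big)^2 .
$$
By the Poisson summation formula, $\sum_{m\in\Z}W(\xi-m)=w(0)=2$ for all $\xi$. Moreover $W(\lambda_k-n_k)\ge 8/\pi^2$. The $j$-th element of $\pm\Lambda$ on either side of $n_k$ has distance at least $4j-1/2\ge 7j/2$ from $\lambda_k$, so that
$$
\sum_{m\in\pm\Lambda,\ m\ne n_k}W(\lambda_k-m)\le 2\sum_{j\ge 1}\frac{16}{49\pi^2j^2}<\frac18 .
$$
Consequently, for every $k$,
\begin{align*}
\int_I\cos 2\pi(\lambda_kx+\theta_k)\,g(x)w(x)\,dx
&=\operatorname{Re}\Big(e(\theta_k)\sum_{m\in\Z}\overline{\hat g(m)}\,W(\lambda_k-m)\Big)\\
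&\ge\frac8{\pi^2}-\frac18-2\delta>\frac12 .
\end{align*}
Multiplying by $a_k$ and summing, we find
$$
\frac12\sum_{k=1}^Na_k\le\int_If(x)g(x)w(x)\,dx\le 2\|g\|_1\max_{x\in I}|f(x)| . \qquad\square
$$

\subsection{Proof of Theorem \ref{flat}.}

We use the integers with a prescribed number of significant binary digits, in $L$ consecutive dyadic intervals. The parts of the polynomial belonging to different dyadic intervals will be large on essentially disjoint sets, so that their maxima do not add up. Polynomials whose $L$ dyadic blocks have norms of order $1$, but whose supremum norm is $O(\sqrt L)$, were constructed in a different way by Grigor'ev \cite{gr}. Here we need, in addition, the gap condition and coefficients of equal modulus.

We shall use three standard facts. For every $j\ge 0$ there is a Rudin--Shapiro polynomial (see \cite{ru})
\begin{equation}\label{rs}
R_j(x)=\sum_{u=0}^{2^j-1}\pm e(ux),\qquad \|R_j\|_\infty\le 2^{(j+1)/2}.
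\end{equation}
Further, let $\varphi$ be a real quadratic polynomial with $\varphi''=\eta>0$, and let $S$ be a positive integer. Van der Corput's inequality \cite[Theorem 2.2]{gk} gives
\begin{equation}\label{vdc}
\Big|\sum_{s=0}^{S-1}e(\varphi(s))\Big|\ll S\eta^{1/2}+\eta^{-1/2}.
\end{equation}
If $\varphi'$ has distance at least $\vartheta>0$ from the integers throughout $[0,S-1]$, then by the Kusmin--Landau inequality \cite[Theorem 2.1]{gk}
\begin{equation}\label{kl}
\Big|\sum_{s=0}^{S-1}e(\varphi(s))\Big|\ll\vartheta^{-1}.
\end{equation}

\begin{lmm}\label{constr}
Let $L\ge 1$ be an integer and $M=4^L$. There is a trigonometric polynomial $F_L$ with coefficients of modulus $1$ whose frequencies are the $LM$ numbers
\begin{equation}\label{spec}
2^j(M+l),\qquad 0\le j<L,\quad 0\le l<M,
\end{equation}
and which satisfies $\|F_L\|_\infty\ll\sqrt{LM}$.
\end{lmm}

\noindent
{\bf Proof.} Let $S=2^L$ and
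$$
H(y)=\sum_{s=0}^{S-1}e\Big(sy+\frac{s^2}{2SL}\Big).
$$
By (\ref{vdc}) we have $|H(y)|\ll\sqrt{SL}$ for all $y$. In the sum $H(y+j/L)$ the derivative of the phase with respect to $s$ stays in the interval $[y+j/L,\,y+(j+1)/L]$. For $0\le j<L$ these intervals tile an interval of length $1$, so all but at most four of them have distance at least $1/L$ from the integers. For such $j$, (\ref{kl}) yields $|H(y+j/L)|\ll L$. Since $L^3\ll S$, we conclude that, uniformly in $y$,
\begin{equation}\label{disj}
\sum_{j=0}^{L-1}|H(y+j/L)|\ll\sqrt{SL}+L^2\ll\sqrt{SL}.
\end{equation}
Now put
$$
F_L(x)=\sum_{j=0}^{L-1}e(2^jMx)\,R_{L-j}(2^jx)\,H(Sx+j/L)\,R_j(Mx).
$$
On multiplying out the $j$-th term we obtain coefficients of modulus $1$ and the frequencies
$$
2^jM+2^ju+2^Ls+2^{2L}v,\qquad 0\le u<2^{L-j},\quad 0\le s<2^L,\quad 0\le v<2^j .
$$
By the uniqueness of the binary expansion, $2^ju+2^Ls+2^{2L}v$ runs exactly once through the multiples of $2^j$ in $[0,2^jM)$. Thus the frequencies of $F_L$ are the numbers (\ref{spec}), each occurring once. By (\ref{rs}), the product of the two Rudin--Shapiro factors is at most $2\sqrt S$ in absolute value. Together with (\ref{disj}) this gives $\|F_L\|_\infty\ll S\sqrt L=\sqrt{LM}$. \quad $\square$

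\medskip\noindent
\emph{Proof of Theorem \ref{flat}.} Put $N_L=L4^L$ for $L\ge 1$, and let $N_0=1$, $F_0(x)=e(x)$. For all $L\ge 0$ the polynomial $F_L$ has $N_L$ terms, $\|F_L\|_\infty\ll\sqrt{N_L}$, and $4\le N_{L+1}/N_L\le 8$. The ratio of two consecutive numbers in (\ref{spec}) equals $1+1/(M+l)$ for some $l<M$, and so it exceeds $1+1/(2M)$.

Let $L^*$ be the largest integer $L\ge 1$ with $2\cdot 4^L\le 1/\ve$, and let $L^*=0$ if there is none. For $L\le L^*$ consecutive frequencies of $F_L$ then have ratios greater than $1+\ve$. Since $1/\ve<8\cdot 4^{L^*}$, we also have $N_{L^*}\gg\Phi(\ve)$. By successive division with remainder we write
$$
N=\sum_{L=0}^{L^*}b_LN_L
$$
with nonnegative integers $b_L$, where $b_L\le 7$ for $L<L^*$. For each $L\le L^*$ take $b_L$ copies of $F_L$. In each copy replace $x$ by $Xx$, where the integers $X$ increase so fast from one copy to the next that the smallest frequency of a copy is more than twice the largest frequency of the preceding one. The sum of all the copies has $N$ coefficients of modulus $1$, and its consecutive frequencies have ratios greater than $1+\ve$. Its supremum norm is
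$$
\ll\sum_{L=0}^{L^*}b_L\sqrt{N_L}\ll\frac{N}{\sqrt{N_{L^*}}}+\sum_{L:\,N_L\le N}\sqrt{N_L}\ll\frac N{\sqrt{\Phi(\ve)}}+\sqrt N ,
$$
which is (\ref{flatb}). \quad $\square$

\end{document}
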